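\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newenvironment{definition}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Definition}]}{\end{trivlist}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Half}{\mathbb H}
\newcommand{\Disk}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cent}{{\bf c}}
\newcommand{\sm}{\setminus}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}

\title{The time reversal of radial $SLE_\kappa$ for $4<\kappa<8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the law of the time reversal of radial $SLE_\kappa$ for $4<\kappa<8$, which was previously known for $\kappa\le4$. Until it reaches the boundary, the reversed curve is encoded by a Brownian motion on the circle, started at $\pm\pi(\kappa/2-2)$ and tilted by an explicit potential. After that it is a chordal $SLE_\kappa$. The proof adapts an interpolation argument of Lawler and Yearwood to the annulus.
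\end{abstract}

\section{Introduction}

Radial $SLE_\kappa$ is the random curve $\omega$ from $1$ to $0$ in the unit disk $\Disk$ whose mapping-out functions satisfy
\[ \dot g_t(z)=g_t(z)\,\frac{e^{iU_t}+g_t(z)}{e^{iU_t}-g_t(z)},\qquad g_0(z)=z, \]
where $U_t=\sqrt\kappa\,B_t$ and $B_t$ is a standard Brownian motion. This describes the curve from the outside in. We ask for a description from the inside out.

For the other two classical versions of $SLE$ the answer is known. Chordal $SLE_\kappa$ is reversible for $\kappa\le4$ by Zhan \cite{Z08} and for $4<\kappa<8$ by Miller and Sheffield \cite{MS3}, who also found the reversal for $\kappa\ge8$ \cite{MS4}. Whole-plane $SLE_\kappa$ is reversible for every $\kappa$ \cite{Z15,MS4,AY}. The endpoints of a radial curve are of different kinds, so its reversal has to be a new process. For $\kappa\le4$, Zhan \cite{Z15} constructed this process, together with a reversible $SLE$ crossing an annulus, from a Feynman--Kac solution of a heat equation. Lawler \cite{Lmc} and Field and Lawler \cite{FL} described the same measures with Brownian loops, again for $\kappa\le4$; see also \cite{Zann}.

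To our knowledge the reversal has not been identified for any $\kappa>4$. Whole-plane reversibility presents it as a conditional law but does not say what that law is. The heat equation has many solutions, and integral formulas for some of them are given in \cite{BKT} for all $\kappa$, but the equation does not tell us which one to take. The new difficulty is that the reversed curve meets the boundary before it reaches its target, so that the remaining domain stops being an annulus while the curve is still growing.

We settle the question for $4<\kappa<8$ (Theorem \ref{radial}). The case $\kappa\ge8$ is not treated. The method comes from Lawler and Yearwood's proof \cite{LY} of chordal reversibility for $\kappa\le4$, which builds on \cite{Z08,Dub}. They fix the total capacity of the curve, so that it is driven by the same bridge from either end. They then show that the time at which one switches from one end to the other can be moved by $\epsilon$ at a cost $o(\epsilon)$. Our argument runs as follows.

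\begin{itemize}
\item In an annulus the modulus $r$ takes the place of the total capacity. The angle between the tip and the target is a weighted bridge of duration $r$, with the same law from either end.
\item For $\kappa>4$ this bridge must end at $\pm\pi(\kappa/2-2)$ modulo $2\pi$. The sign tells the curve which way to turn when it hits the opposite boundary.
\item We prove a commutation relation that remains valid when the two ends touch each other or the boundary. After the annulus is cut open, the two ends look either like the ends of one chordal $SLE$ or like the beginnings of two.
\item We let $\mu_t$ be the law obtained by growing the curve from one end for time $t$ and completing it from the other. We show that $\|\mu_t-\mu_{t+\epsilon}\|=o(\epsilon)$ in total variation, and deduce that $\mu_0=\mu_r$.
\item We shrink the inner boundary to a point.
\end{itemize}

Section \ref{setup} defines the annulus process and states the theorems. Section \ref{comm} contains the commutation relation, and Section \ref{main} the proofs of the theorems. Two facts about the moment at which the curve crosses the annulus are proved in Section \ref{last}.

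We fix $\kappa\in(4,8)$, write $SLE$ for $SLE_\kappa$, and let constants depend on $\kappa$. Set
\[ a=\frac2\kappa,\quad b=\frac{6-\kappa}{2\kappa},\quad \cent=(3\kappa-8)b,\quad \lambda=1-\frac4\kappa,\quad x_0=\pi\Big(\frac\kappa2-2\Big)=\pi-\pi\kappa b. \]
Note that $\lambda>0$ and $0<x_0<2\pi$.

\section{$SLE$ in an annulus from $z$ to $w$}\label{setup}

A \emph{marked domain} $(D,z,w)$ is either a simply connected domain with two distinct prime ends, or a doubly connected domain of finite modulus with one prime end on each boundary component. We call the second kind \emph{annular}. Boundaries are locally connected, and curves are taken modulo reparametrization. A stopped curve is recorded together with its \emph{tip}, the prime end from which it is to continue.

If $D$ is simply connected, $\Prob_{D,z,w}$ denotes chordal $SLE$. With probability one, this curve misses any given prime end other than $z,w$, and it hits the boundary on both sides arbitrarily close to $w$ before it ends \cite{RS}. Its reversal has law $\Prob_{D,w,z}$ \cite{MS3}.

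Let $\A_r=\{0<\Im\zeta<r\}/2\pi\Z$. We identify subsets of $\A_r$ with their lifts to the strip, and speak of its top and bottom and of left and right. A \emph{band} is a set $\{\alpha\le\Re\zeta\le\alpha'\}$ with $\alpha<\alpha'$. An annular marked domain has a unique conformal map onto some $(\A_r,0,x+ir)$ with $x\in\R/2\pi\Z$. The map $\zeta\mapsto x+ir-\zeta$ shows that $(D,z,w)$ and $(D,w,z)$ have the same $r$ and $x$.

Define
\[ \Theta(r,\zeta)=\sum_{k\in\Z}(-1)^ke^{-k^2r+ik\zeta}=\sqrt{\frac\pi r}\,\sum_{n\in\Z}\exp\Big\{-\frac{(\zeta-\pi-2\pi n)^2}{4r}\Big\}, \]
\[ J=2\,\frac{\Theta'}{\Theta},\qquad V=J'+\frac1r,\qquad F(r,\zeta)=J(r,\zeta-ir)-i, \]
where primes are $\zeta$-derivatives. Then $\partial_r\Theta=\Theta''$, and $F$ is odd with $F(r,\zeta)=2/\zeta+f(r)\zeta+O(\zeta^3)$ for some function $f$. On the real line $V\ge0$, since the second series exhibits $2r^2V$ as a variance. The same series shows that if $0<\Re\zeta<2\pi$ and $d={\rm dist}(\Re\zeta,2\pi\Z)\ge r$, then
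\begin{equation}\label{small}
J(r,\zeta),\,F(r,\zeta)=\frac{\pi-\zeta}r+O(r^{-1}e^{-\pi d/r}),\qquad V(r,\zeta)=O(r^{-2}e^{-\pi d/r}).
\end{equation}
The first series shows that $\Theta-1$ and $J'$ are $O(e^{-r})$ on the real line for $r\ge1$.

Suppose a Loewner curve $\gamma$ grows in $\A_r$ from $0$ and has not hit the top. Let $D_t$ be the component of $\A_r\sm\gamma[0,t]$ next to the top, and parametrize so that $D_t$ has modulus $r-t$. There are conformal maps $g_t:D_t\to\A_{r-t}$ which satisfy the annulus Loewner equation \cite{Z04},
\begin{equation}\label{loewner}
\dot g_t(\zeta)=F(r-t,g_t(\zeta)-U_t),\qquad g_0(\zeta)=\zeta.
\end{equation}
For $w=x+ir$ put $X_t=\Re g_t(w)-U_t$. Then
\begin{equation}\label{UX}
U_t=x+\int_0^tJ(r-s,X_s)\,ds-X_t,\qquad g_t'(w)=\exp\int_0^tJ'(r-s,X_s)\,ds.
\end{equation}
Let $\Prob^0$ be the law under which $U_t=\sqrt\kappa B_t$. This chain is generated by a curve for $t<r$ \cite{Z04}.

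We now choose $X$ as a bridge. For $\iota\in\{+,-\}$, add up over $n\in\Z$ the Brownian bridge measures of duration $r$ and variance parameter $\kappa$ from $x$ to $\iota x_0+2\pi n$. Each has total mass equal to the Gaussian transition density. Weight the sum by
\[ \exp\Big\{-\lambda\int_0^rV(r-t,X_t)\,dt\Big\}. \]
By \eqref{small} the weight lies in $(0,1]$ almost everywhere. Let $\psi_\iota(r,x)$ be the resulting total mass. Sample $(\iota,X)$ from the normalized sum of these two measures, and let $\gamma$ be driven by the function $U$ in \eqref{UX}. Put
\[ \Gamma_\iota(r,x)=r^\lambda\,\psi_\iota(r,x)\,\Theta(r,x)^{-a},\qquad\Gamma=\Gamma_++\Gamma_-. \]
(The potential and the factor $\Theta^{-a}$ appear in \cite{Z15}. What is new is the endpoint $x_0$.)

Under $\Prob^0$ the process $X$ has drift $J$. By Girsanov's theorem and It\^o's formula for $\log\Theta(r-t,X_t)$, its density with respect to driftless motion is
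\[ \Big[\frac{\Theta(r-t,X_t)}{\Theta(r,x)}\Big]^a\exp\Big\{-\Big(\frac12-\frac1\kappa\Big)\int_0^tJ'(r-s,X_s)\,ds\Big\}. \]
Since $\frac12-\frac1\kappa-\lambda=b$, the law of $\gamma[0,t]$ for $t<r$, restricted to a given value of $\iota$, has density
\begin{equation}\label{density}
\frac{\Gamma_\iota(r-t,X_t)\,g_t'(w)^b}{\Gamma(r,x)}
\end{equation}
with respect to $\Prob^0$. The next fact is proved in Section \ref{last}.

\begin{proposition}\label{lands}
With probability one, as $t\uparrow r$, $\gamma(t)$ converges to a point $p\ne w$ on the top of $\A_r$. Moreover, there is a constant $\delta>0$ such that with probability one, for all $s$ close enough to $r$, the band $\{|\Re\zeta-\Re g_s(w)|\le\delta/2\}$ does not meet $g_s(\gamma[s,r])$.
\end{proposition}

The component $D_r$ of $\A_r\sm\gamma[0,r]$ next to the top is simply connected. The top with $p$ removed is an arc of its boundary. The ends of this arc are two prime ends, $p^+$ just to the right of $p$ and $p^-$ just to the left.

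\begin{definition}
\emph{Annulus $SLE$} in $(\A_r,0,x+ir)$ is the curve $\gamma[0,r]$ above, followed by a chordal $SLE$ in $D_r$ from $p^\iota$ to $w$. We say that it turns right if $\iota=+$ and left if $\iota=-$. For any annular marked domain, $\Prob_{D,z,w}$ is the conformal image of this law.
\end{definition}

By construction, the family $\Prob_{D,z,w}$ has the strong domain Markov property.

Now let $\eta$ be the reversal of radial $SLE$ in $\Disk$ from $1$ to $0$, and let $T$ be the first time that $\eta$ hits the unit circle. For an initial segment of $\eta$ ending before $T$, the component of its complement next to the circle is annular, marked by the tip and by $1$. If its modulus is $r$, it is equivalent to $(\A_r,0,Y_r+ir)$ for some $Y_r\in\R/2\pi\Z$.

\begin{theorem}\label{radial}
Let $4<\kappa<8$. Up to time $T$, the curve $\eta$ can be parametrized by the modulus $r$, which decreases from $\infty$ to $0$. Let $\iota=+$ if $\eta$ turns right at time $T$, and $\iota=-$ otherwise.
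\begin{enumerate}
\item The law of $(\iota,Y)$ is obtained as follows. Take a fair sign $\iota$ and a Brownian motion $Y_r$, $r\ge0$, on $\R/2\pi\Z$ with variance parameter $\kappa$ and $Y_0=\iota x_0$. Weight by
\[ \exp\Big\{-\lambda\int_0^1V(r,Y_r)\,dr-\lambda\int_1^\infty J'(r,Y_r)\,dr\Big\} \]
and normalize.
\item The process $Y$ determines $\eta[0,T]$ through \eqref{loewner} and \eqref{UX}. Given $\eta$ up to modulus $r$, the remainder is annulus $SLE$ from the tip to $1$.
\item Given $\eta[0,T]$ and $\iota$, the remainder is chordal $SLE$ from $\eta(T)^\iota$ to $1$.
\end{enumerate}
\end{theorem}

For $\kappa\ne6$ the direction of the turn can be read from $Y_{0+}$, so it is a function of the past. For $\kappa=6$ we have $x_0=\pi$, and the turn is an independent fair coin. Theorem \ref{radial} will be deduced from the following.

\begin{theorem}\label{annulus}
Let $4<\kappa<8$. For every annular marked domain, the reversal of a curve with law $\Prob_{D,z,w}$ has law $\Prob_{D,w,z}$.
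\end{theorem}

To \emph{run from $z$} until a stopping time will mean to sample $\Prob_{D,z,w}$ until that time and then replace $(D,z,w)$ by the remaining marked domain. Running from $w$ is defined in the same way, using $\Prob_{D,w,z}$. A stopping time is always a rule which depends only on the path drawn from the endpoint in question. If the curve is completed first, nothing more is done.

Fix $(\A_r,z,w)$ with $z=0$. For $0\le t\le r$, let $\mu_t$ be the law of the curve from $z$ to $w$ obtained by running from $z$ until time $t$ and then from $w$ until the end. Then $\mu_0$ is the reversal of $\Prob_{\A_r,w,z}$. By chordal reversibility in $D_r$, we have $\mu_r=\Prob_{\A_r,z,w}$. So Theorem \ref{annulus} is a consequence of the next statement.

\begin{proposition}\label{constant}
For all $0\le t\le r$, $\mu_t=\mu_0$.
\end{proposition}

\section{Local commutation relation}\label{comm}

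For simply connected $D$ let $\cZ(D;z,w)=H_D(z,w)^b$, where $H$ is the boundary Poisson kernel with $H_\Half(0,x)=x^{-2}$. For annuli let
\[ \cZ(\A_r;0,x+ir)=C(r)\,\Gamma(r,x), \]
with a function $C$ to be specified. We extend this to annular domains by conformal covariance, with weight $b$ at each marked point. In both cases $\cZ$ is symmetric in $z$ and $w$. It is not defined at rough boundary points, but in the ratios below each marked point occurs above and below the line in domains that agree near it. Covariance gives such ratios a meaning.

Two prime ends are \emph{joined} in an open set $\Omega$ if they belong to the same component. In that case $\cZ(\Omega;\cdot,\cdot)$ and $\Prob_{\Omega,\cdot,\cdot}$ refer to this component. We write $m_D(K,K')$ for the Brownian loop measure \cite{LW} of the loops in $D$ that hit both $K$ and $K'$. Decomposing loops gives
\begin{equation}\label{cocycle}
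m_D(\gamma\cup\eta,\ell)=m_D(\gamma,\ell)+m_{D\sm\gamma}(\eta,\ell).
\end{equation}

A \emph{cut} of $(D,z,w)$ is a crosscut $\ell$, taken with its endpoints, which does not end at $z$ or $w$ and which connects the two boundary components if $D$ is annular. Let $R$ be the component of $D\sm\ell$ next to $z$. It is simply connected. Let $v$ be a prime end of $R$ which is either $w$ or an interior point of one side of $\ell$.

\begin{lemma}\label{perturb}
There is a continuous positive function $C$ for which the following holds. Let $\gamma$ be the curve from $z$ up to a stopping time, with tip $z_1$. Consider the event that $\gamma$ avoids $\ell$ and that $z_1$ is joined to $w$ in $D\sm\gamma$ and to $v$ in $R\sm\gamma$. On this event,
\begin{equation}\label{RN}
\frac{d\Prob_{D,z,w}}{d\Prob_{R,z,v}}(\gamma)=\frac{\cZ(D\sm\gamma;z_1,w)}{\cZ(R\sm\gamma;z_1,v)}\,\frac{\cZ(R;z,v)}{\cZ(D;z,w)}\,\exp\Big\{-\frac\cent2\,m_D(\gamma,\ell)\Big\}.
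\end{equation}
If $v=w$, this also holds for complete curves that avoid $\ell$, with the first ratio replaced by $1$.
\end{lemma}

For $\kappa\le4$ this is the usual boundary perturbation rule \cite{LSW,Lmc}. The point here is that it survives the moment at which $\gamma$ crosses the annulus, and this is what forces the value of $x_0$. The proof is in Section \ref{last}.

We also need a known fact about two curves. Suppose that $(z,v)$ and $(w,v')$ are pairs of prime ends of simply connected components of $\Omega$, which can be connected by disjoint arcs. Define a measure on pairs of complete curves by
\[ M_\Omega(d\gamma,d\eta)=\cZ(\Omega;z,v)\,\Prob_{\Omega,z,v}(d\gamma)\;\cZ(\Omega\sm\gamma;w,v')\,\Prob_{\Omega\sm\gamma,w,v'}(d\eta), \]
restricted to the event that $w$ and $v'$ are joined in $\Omega\sm\gamma$. Its total mass $\cZ_2(\Omega)$ is positive and finite, and $M_\Omega$ is unchanged if the two curves are sampled in the other order. This is \cite[Lemmas 3.3 and 3.5]{Zmult}, which rest on \cite{Wu}.

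Now let $(D,z,w)$ be annular with a cut $\ell$. Let $\tau$ and $\sigma$ be stopping times for the curves from $z$ and from $w$, each of which stops its curve before it reaches $\ell$. Consider two procedures.
\begin{itemize}
\item $\Prob_1$: run from $z$ until $\tau$, and then from $w$ until $\sigma$.
\item $\Prob_2$: run from $w$ until $\sigma$, and then from $z$ until $\tau$.
\end{itemize}
The outcome is either a complete curve, or a pair of stopped curves $(\gamma,\eta)$ with tips $z_1,w_1$.

\begin{proposition}\label{commute}
$\Prob_1=\Prob_2$.
\end{proposition}

\begin{proof}
Let $R=D\sm\ell$, and let $K$ be the set drawn by the procedure. If the outcome is a pair, its tips are joined in $D\sm K$. If they are not joined in $R\sm K$, then $\ell$ divides their component into two pieces, one along each side of $\ell$, with one tip in each. So there are three types of outcome, according to whether $\ell$ separates the tips and, if so, on which side $z_1$ lies. We compare the two measures on each type.

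\emph{The curve is complete, or the tips are joined in $R\sm K$.} Let $Q_1,Q_2$ be the same procedures in $(R,z,w)$. By the Markov property and chordal reversibility, each can be realized by drawing one chordal $SLE$ and revealing its two ends up to $\tau$ and $\sigma$. Hence $Q_1=Q_2$. Apply Lemma \ref{perturb} to each stage, with the same target in both domains. (If $\ell$ lies outside the remaining domain after the first stage, the second stages coincide.) By the symmetry of $\cZ$ and \eqref{cocycle}, for $j=1,2$,
\[ \frac{d\Prob_j}{dQ_j}=\frac{\cZ(D\sm K;z_1,w_1)}{\cZ(R\sm K;z_1,w_1)}\,\frac{\cZ(R;z,w)}{\cZ(D;z,w)}\,\exp\Big\{-\frac\cent2\,m_D(K,\ell)\Big\}, \]
where the first ratio is $1$ for a complete curve. This does not depend on $j$.

\emph{The cut separates the tips, with $z_1$ on a given side.} Choose $v$ on that side of $\ell$ and $v'$ on the other. Let $Q$ be the law under $M_R/\cZ_2(R)$ of the two curves stopped at $\tau$ and $\sigma$. Use the Markov property of the first curve at $\tau$, exchange the order of sampling in $R\sm\gamma$, and use the Markov property of the second curve at $\sigma$. This gives
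\begin{multline*}
Q(d\gamma,d\eta)=\frac{\cZ(R;z,v)}{\cZ(R\sm\gamma;z_1,v)}\,\frac{\cZ(R\sm\gamma;w,v')}{\cZ(R\sm K;w_1,v')}\,\frac{\cZ_2(R\sm K)}{\cZ_2(R)}\\
\times\Prob_{R,z,v}(d\gamma)\,\Prob_{R\sm\gamma,w,v'}(d\eta)
\end{multline*}
on the event that $z_1$ is joined to $v$ and $w_1$ to $v'$ in $R\sm K$.

For outcomes of the present type, Lemma \ref{perturb} applies to the first stage of $\Prob_1$ with target $v$. Indeed, $z_1$ is joined to $v$ in $R\sm K$ and so in $R\sm\gamma$, and it is joined to $w_1$ in $D\sm K$ and so to $w$ in $D\sm\gamma$. The lemma applies to the second stage with target $v'$. We multiply the two densities and divide by the one above. The factors $\cZ(D\sm\gamma;z_1,w)$ and $\cZ(D\sm\gamma;w,z_1)$ cancel, and we are left with
\[ \frac{d\Prob_1}{dQ}=\frac{\cZ(D\sm K;z_1,w_1)}{\cZ_2(R\sm K)}\,\frac{\cZ_2(R)}{\cZ(D;z,w)}\,\exp\Big\{-\frac\cent2\,m_D(K,\ell)\Big\}. \]
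Both $Q$ and this expression are symmetric in the two curves, so the same formula holds for $\Prob_2$.
\end{proof}

By changing the cut repeatedly, we can remove the restriction on one of the two curves.

\begin{proposition}\label{swap}
Let $D=\A_r$, let $\mathcal B$ be a band not containing $z=0$, and let $\tau$ be a stopping time no later than the first visit to $\mathcal B$. Running from $z$ until $\tau$ and then from $w$ until the end gives the same curve, in law, as running from $w$ until the end.
\end{proposition}

\begin{proof}
Choose disjoint bands $\mathcal B_0,\mathcal B_1\subset\mathcal B$ which do not contain $w$, and read their indices modulo $2$. For the curve $\eta$ from $w$, let $\sigma_0=0$ and let $\sigma_{k+1}$ be the first visit to $\mathcal B_k$ after $\sigma_k$. Let $\nu_k$ be the law obtained by running from $w$ until $\sigma_k$, from $z$ until $\tau$, and from $w$ until the end.

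We claim that $\nu_k=\nu_{k+1}$. Condition on $\eta[0,\sigma_k]$. If the remaining domain is simply connected, both procedures complete the curve by a chordal $SLE$. Otherwise, follow the midline of $\mathcal B_k$ upward from the bottom until it meets $\eta[0,\sigma_k]$ or the top. This segment is a cut of the remaining domain, and neither curve reaches it by the times $\tau$ and $\sigma_{k+1}$. Proposition \ref{commute} lets us exchange these two runs, and the strong Markov property proves the claim.

A continuous curve makes only finitely many passages between $\mathcal B_0$ and $\mathcal B_1$. So the probability that $\eta$ is completed before $\sigma_k$ tends to one, and $\nu_k$ converges in total variation to the law obtained by running from $w$ alone.
\end{proof}

\section{Proof of the main theorems}\label{main}

\begin{proof}[Proof of Proposition \ref{constant}]
Let $s<t\le r$, and let $\mathcal B$ be a band in $\A_{r-s}$ determined by $\gamma[0,s]$. Condition on $\gamma[0,s]$. If $U_s\notin\mathcal B$, apply Proposition \ref{swap} in $\A_{r-s}$, with $\tau$ the earlier of time $t$ and the first visit to $\mathcal B$. The resulting procedure has law $\mu_s$, and it agrees with the procedure for $\mu_t$ unless $\mathcal B$ is hit. Therefore
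\begin{equation}\label{TV}
\|\mu_s-\mu_t\|\le\Prob\{g_s(\gamma[s,t])\cap\mathcal B\ne\emptyset\}.
\end{equation}

Fix $r_1<r$, suppose $t=s+\epsilon\le r_1$, and take $\mathcal B=\{|\Re\zeta-U_s-\pi|\le1\}$. For moduli in $[r-r_1,r]$, the vector field in \eqref{loewner} is uniformly bounded away from its poles. Hence, for small $\epsilon$, the band can be hit only if $|U_u-U_s|\ge1$ for some $u\in[s,t]$. The density \eqref{density} is bounded on $[0,r_1]$, so
\[ \|\mu_s-\mu_{s+\epsilon}\|\le c\,e^{-1/(2\kappa\epsilon)}, \]
with $c$ depending on $r,r_1,x$ but not on $s$. Summing over a partition of $[0,r_1]$ with mesh tending to zero shows that $\mu_t$ is constant on $[0,r)$.

Finally take $t=r$ and the band of Proposition \ref{lands}. The right-hand side of \eqref{TV} tends to zero as $s\uparrow r$, so $\mu_r=\mu_0$.
\end{proof}

This proves Theorem \ref{annulus}. For the radial case we use that, with probability one, $\omega(t)\to0$ and $\omega$ closes a loop around the origin in finite time \cite{Lcont}. The latter means that $\partial\Omega_t\subset\omega[0,t]$ for some $t$, where $\Omega_t$ is the component of $\Disk\sm\omega[0,t]$ containing $0$.

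\begin{proof}[Proof of Theorem \ref{radial}]
Identify $\A_q$ with $\{e^{-q}<|z|<1\}$ by $\zeta\mapsto e^{i\zeta}$. Let $\omega^q$ be annulus $SLE$ from $1$ to $e^{-q}$.

\emph{Step 1. For fixed $L$, the curves $\omega^q$ stopped on reaching radius $e^{-L}$ converge in total variation, as $q\to\infty$, to $\omega$ stopped in the same way.}

This stopping time is at most $L$ in the annulus parametrization. Put $\Psi(r,x)=r^\lambda\psi_+(r,x)+r^\lambda\psi_-(r,x)$. For $u<r$, the Markov property gives
\[ \Psi(r,x)=\E^x\Big[\exp\Big\{-\lambda\int_0^{r-u}J'(r-t,X_t)\,dt\Big\}\,\Psi(u,X_{r-u})\Big], \]
where $X$ is a Brownian motion on the circle with variance parameter $\kappa$. Take $u=q/2$. Since $J'=O(e^{-r})$ and the heat kernel on the circle converges uniformly to a constant, $\Psi(q-t,x)$ is asymptotic to the mean of $\Psi(q/2,\cdot)$, uniformly in $x$ and $t\le L$. So the sum over $\iota$ of the densities \eqref{density} tends to $1$ uniformly.

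It remains to compare $\Prob^0$ with radial $SLE$. In the annulus parametrization, the driving function of radial $SLE$ has drift $\kappa b\,\phi_t''(U_t)/\phi_t'(U_t)$, where $\phi_t$ is $g_t^{-1}$ followed by the lifted radial mapping-out function; see \cite{Z04}, or the derivation of \eqref{drift} below. By reflection, $\phi_t$ is univalent on $\{|\Im\zeta|<q-t\}$. The function $\phi_t''/\phi_t'$ is periodic with mean zero, and it is bounded on $\{|\Im\zeta|\le q-t-1\}$ by the distortion theorem. It is therefore $O(e^{L-q})$ on the real line, and Girsanov's theorem completes the step.

\emph{Step 2. Coupling the reversals.} Fix $u>0$. By the facts quoted above and the Markov property, with probability one there are times $s_1<s_2$ such that
\[ \Omega_{s_1}\subset\{|z|<e^{-u-1}\},\qquad\partial\Omega_{s_2}\subset\omega[s_1,s_2]. \]
Taking $L$ large in Step 1, we can couple the curves so that $\omega^q$ agrees with $\omega$ up to time $s_2$ with probability tending to one. On this event, both curves stay in $\overline\Omega_{s_2}$ after time $s_2$, and the hole of the annulus lies in $\Omega_{s_2}$.

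For $s\le s_1$, the domain left by either reversed curve when it reaches $\omega(s)$ is then determined by $\omega[s,s_2]$. At $s=s_1$ its modulus exceeds $u$. So from modulus $u$ onward, the two reversals have the same domains, tips and continuations.

\emph{Step 3. The limit.} By Theorem \ref{annulus}, the reversal of $\omega^q$ is annulus $SLE$ from $e^{-q}$ to $1$. For this curve $Y_r=X_{q-r}$ modulo $2\pi$. Thus $Y$ is a Brownian motion on the circle started at $\iota x_0$, conditioned on $Y_q=0$, and weighted by $\exp\{-\lambda\int_0^qV(r,Y_r)\,dr\}$. Replacing $V$ by $J'$ for $r>1$ changes only the normalization. As $q\to\infty$, the conditioning changes the law on $[0,q/2]$ by a density tending uniformly to $1$, and so does the weight collected after $q/2$. So $(\iota,Y|_{[0,u]})$ converges in total variation to the law in part 1.

For every $q$, the image in $\A_u$ of the curve after modulus $u$ is annulus $SLE$ with $x=Y_u$. By Step 2, all of this passes to $\eta$, for every $u$. In particular $\eta$ can be parametrized by modulus, and part 1 holds.

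By \eqref{loewner} and \eqref{UX}, the path $Y|_{[r,u]}$ determines the part of $\eta$ between moduli $u$ and $r$, after the domain at modulus $u$ is mapped onto $\{e^{-u}<|z|<1\}$ with $1$ fixed. As $u\to\infty$ these maps converge to the identity, locally uniformly in $\Disk\sm\{0\}$. Hence $\eta$ up to modulus $r$ and $Y|_{[r,\infty)}$ determine each other. Parts 2 and 3 now follow from the Markov property and the definition of annulus $SLE$.
\end{proof}

\section{Proof of Proposition \ref{lands} and Lemma \ref{perturb}}\label{last}

We begin with a distortion estimate.

\begin{lemma}\label{distort}
There is a universal $c$ such that if $h$ is univalent on $\{s<|\xi|<S\}$ and maps the circles about $0$ to positively oriented curves, then
\[ \Big|\frac{\xi h''(\xi)}{h'(\xi)}\Big|\le c\,\Big(\frac{|\xi|}S+\frac s{|\xi|}\Big),\qquad4s\le|\xi|\le S/4. \]
\end{lemma}

\begin{proof}
By the distortion theorem, $\xi h''/h'$ is bounded by a universal constant on $\{2s\le|\xi|\le S/2\}$. Its constant Laurent coefficient is the winding number of $h'$ around a circle. This is zero, because the image of the circle has turning number one. Now sum Cauchy's bounds for the other coefficients.
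\end{proof}

Let $D=\A_r$, $z=0$, $w=x+ir$, and let $\ell,R,v$ be as in Lemma \ref{perturb}. Write $\Prob_D$ and $\Prob_R$ for the two laws, and $\rho=r-t$. For now the curve is stopped before it hits $\ell$ or the top. Lift $R$ to the region between two consecutive lifts of $\ell$ that contains $0$.

Let $\Phi_0$ map $R$ onto $\Half$ with $\Phi_0(v)=\infty$. Let $\Phi_t$ be $\Phi_0$ followed by the hydrodynamically normalized map which removes $\Phi_0(\gamma[0,t])$, and put $\phi_t=\Phi_t\circ g_t^{-1}$. Then
\[ \dot\phi_t(\zeta)=\frac{2\phi_t'(U_t)^2}{\phi_t(\zeta)-\phi_t(U_t)}-\phi_t'(\zeta)\,F(\rho,\zeta-U_t). \]
At $\zeta=U_t$ this gives
\[ \dot\phi_t=-3\phi_t'',\qquad\dot\phi_t'=\frac{(\phi_t'')^2}{2\phi_t'}-\frac43\,\phi_t'''-f(\rho)\,\phi_t'. \]
Under $\Prob_R$ the chordal driving function $\phi_t(U_t)$ is a time change of $\sqrt\kappa$ times a Brownian motion. By the first identity, this is equivalent to
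\begin{equation}\label{drift}
dU_t=\kappa b\,\frac{\phi_t''(U_t)}{\phi_t'(U_t)}\,dt+\sqrt\kappa\,dB_t.
\end{equation}

Let $d_t$ be the horizontal distance from $U_t$ to the lifts of $g_t(\ell\cup\{w\})$. Suppose that $d_t\ge\rho$ and that $g_t(v)$ lies to the right of $U_t$. By reflection, $h(\xi)=\phi_t(U_t+(\rho/\pi)\log\xi)$ satisfies the hypotheses of Lemma \ref{distort} with $S=1/s=e^{\pi d_t/\rho}$. Taking $\xi=1$ gives
\begin{equation}\label{far}
\frac{\phi_t''(U_t)}{\phi_t'(U_t)}=\frac\pi\rho\,\big[1+O(e^{-\pi d_t/\rho})\big].
\end{equation}
Choose the lift of $w$ so that $0<X_t<2\pi$. Combining \eqref{small}, \eqref{UX}, \eqref{drift} and \eqref{far}, and using $x_0=\pi-\pi\kappa b$, we find that under $\Prob_R$,
\begin{equation}\label{bridge}
dX_t=\frac{x_0-X_t+O(e^{-\pi d_t/\rho})}{r-t}\,dt-\sqrt\kappa\,dB_t.
\end{equation}
Without the error term, this is the equation of a Brownian bridge to $x_0$.

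\begin{proof}[Proof of Proposition \ref{lands}]
By reflection we may take $\iota=+$, and we lift $w$ so that $X_t\to x_0$. Let $\delta=\min\{x_0,2\pi-x_0\}/10$. For all $s$ close to $r$, we have $|X_t-x_0|<\delta$ on $[s,r)$. Restarting at such a time, which we may take to be rational for the almost sure convergence, it suffices to consider small $r$ and the event
\[ E=\{|X_t-x_0|<\delta\text{ for all }t<r\}. \]

Take $\zeta$ in the band $\{|\Re\zeta-x|\le\delta\}$, and let $\xi_t=\Re g_t(\zeta)-\Re g_t(w)$. As long as $|X_t-x_0|<\delta$ and $|\xi_t|\le2\delta$, the point $g_t(\zeta)$ is at horizontal distance at least $7\delta$ from $U_t+2\pi\Z$, and \eqref{small} gives
\[ \dot\xi_t=-\frac{\xi_t}\rho+O(1). \]
If $r$ is small, it follows that $|\xi_t|\le2\delta$ for as long as $|X_t-x_0|<\delta$. During this time the band is neither hit nor swallowed.

Let $\ell$ be the vertical segment $\Re\zeta=x+\delta/2$, and choose $v$ on the right side of the rectangle $R$. Until $|X_t-x_0|$ reaches $\delta$, we have $d_t\ge7\delta$. So the drift in \eqref{bridge} differs from that of the bridge by a bounded amount. By Girsanov's theorem, the law of $X$ under $\Prob_R$, restricted to $E$, is equivalent to the law of the bridge restricted to $E$. The same is true of annulus $SLE$ restricted to $E\cap\{\iota=+\}$, by its definition.

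Under $\Prob_R$ the curve is continuous, and on $E$ it reaches the top at time $r$ without entering the interior of the band. These properties therefore hold for annulus $SLE$ as well.
\end{proof}

\begin{proof}[Proof of Lemma \ref{perturb}]
Write $\Lambda_t$ for the right-hand side of \eqref{RN} at time $t$. The event in the lemma can only shrink as the curve is extended. By the strong Markov property and \eqref{cocycle}, it suffices to treat simply connected domains, and annular domains up to and including the time at which the top is hit.

We use the following standard fact. Suppose that one measure has density $\Lambda_{S_n}$ with respect to another at stopping times $S_n\uparrow S$. Then, on the path before $S$, it has density $\lim\Lambda_{S_n}$ on the set where this limit is finite.

\emph{Step 1. Simply connected domains.} Until the curve hits $\ell$ or separates $\ell$ from $w$, formula \eqref{RN} is the restriction martingale \cite{LSW} combined with a change of target \cite{SW}. If $v\ne w$, the event in the lemma ends at that time.

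Suppose that $v=w$ and that the curve separates $\ell$ from $w$ at time $S$, without hitting $\ell$. Take $D$ to be a disk. Then $\gamma(S)$ is a boundary point between $\ell$ and $w$. For $t$ near $S$, small circular arcs about $\gamma(S)$ separate $\ell$ from both the tip and $w$, and the modulus of this family of crosscuts tends to infinity as $t\uparrow S$. Map the remaining domain to $\Half$, with the tip at $0$ and $w$ at $\infty$. The diameter of the image of $\ell$, divided by its distance from $0$, tends to zero. So the first ratio in \eqref{RN} tends to $1$, and $\Lambda_t\to\Lambda_S$.

This holds under both measures, which extends \eqref{RN} to time $S$. After $S$ the two remaining domains coincide and $\Lambda$ is constant. A complete curve that avoids $\ell$ reaches such a time $S$ before it ends. This proves the simply connected case.

\emph{Step 2. Annular domains, before the top is hit.} Under $\Prob^0$, It\^o's formula gives
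\[ \frac{d[\phi_t'(U_t)^b]}{\phi_t'(U_t)^b}=b\,\frac{\phi_t''(U_t)}{\phi_t'(U_t)}\,dU_t+\Big[\frac\cent6\,\mathcal S\phi_t(U_t)-b\,f(\rho)\Big]\,dt, \]
where $\mathcal S$ is the Schwarzian derivative. Let $m_t=m_D(\gamma[0,t],\ell)$. By the bubble decomposition of the loop measure \cite{LW}, $\dot m_t$ is twice the mass of the Brownian bubbles in $\A_\rho$ at $U_t$ that hit $g_t(\ell)$.

Consider two simply connected subdomains of $\A_\rho$ containing a half-disk at $U_t$, and compare each with the half-disk. The Schwarzian formula of \cite{LSW} shows that the masses of the bubbles leaving them differ by $-1/6$ times the difference of the Schwarzians of their maps onto $\Half$. Hence
\[ \dot m_t=-\tfrac13\,\mathcal S\phi_t(U_t)+\beta(\rho) \]
for a continuous function $\beta$ of $\rho$ alone. Define $C$, for now up to a constant factor, by $C'/C=bf-\cent\beta/2$. Then
\[ \phi_t'(U_t)^b\,e^{\cent m_t/2}/C(\rho) \]
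is a $\Prob^0$ local martingale, and tilting by it produces the drift \eqref{drift}. After normalization it is therefore the density of $\Prob_R$.

Let $\Prob_D^\iota$ be $\Prob_D$ restricted to a given sign. By \eqref{density}, its density with respect to $\Prob_R$ is
\[ \Lambda^\iota_t=\frac{C(\rho)\,\Gamma_\iota(\rho,X_t)\,g_t'(w)^b}{\phi_t'(U_t)^b}\,\frac{\phi_0'(0)^b}{C(r)\,\Gamma(r,x)}\,e^{-\cent m_t/2}. \]
The sum over $\iota$ is $\Lambda_t$, as required.

\emph{Step 3. The approach to the top.} Let $G$ be the event that $\gamma$ hits the top at a point $p\ne w$ without having hit $\ell$, and that $p^+$ is joined to $v$ in $R\sm\gamma[0,r]$. By reflection, it remains to show that $\Prob_D^+$ has density $\Lambda_r$ on $G$, where the tip is $p^+$. We first claim that on $G$,
\begin{equation}\label{long}
d_t/\rho\to\infty\qquad\text{as }t\uparrow r.
\end{equation}

Let $u_0$ be smaller than the distance from $p$ to $\ell$, to $w$ and to the bottom. Take $t$ so large that $\gamma[t,r]$ lies within $\epsilon$ of $p$. For $\epsilon<u<u_0$, follow the semicircle of radius $u$ about $p$ from its right end until it meets $\gamma[0,t]$. On the strip, this arc separates the tip from all lifts of $\ell$ and $w$ to the right of $p$. The family of these arcs has modulus at least $\pi^{-1}\log(u_0/\epsilon)$.

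Suppose that one of those lifts contains a point $\zeta$ with $\Re g_t(\zeta)\le U_t+N\rho$, where $N>0$. Then the image of each arc crosses the strip and meets the rectangle $\{U_t\le\Re\zeta\le U_t+N\rho\}$. The metric $1/\rho$ on this rectangle, widened by $\rho$ on each side, shows that the modulus is at most $N+2$. The same argument applies on the left. This proves \eqref{long}, and shows that lifts to the right or left of $p$ eventually lie on the same side of $U_t$.

From now on, let $w$ be the first lift to the right of $p$. Then $0<X_t<2\pi$ for $t$ near $r$. Under $\Prob_D^+$ we have $X_t\to x_0$ by definition. Under $\Prob_R$, on $G$, \eqref{bridge} and \eqref{long} give
\[ d\Big[\frac{X_t-x_0}{r-t}\Big]=\frac{o(1)}{(r-t)^2}\,dt-\frac{\sqrt\kappa}{r-t}\,dB_t. \]
Since $(r-t)\int_0^t(r-s)^{-1}\,dB_s\to0$, we again have $X_t\to x_0$.

\emph{Step 4. The limit of the density.} As $\rho\to0$ and $y\to x_0$, a bridge of duration $\rho$ from $y$ to $x_0$ stays near $x_0$ with probability tending to one. By \eqref{small}, its weight then tends to $1$. The other bridges have negligible mass, so
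\[ \psi_+(\rho,y)\sim(2\pi\kappa\rho)^{-1/2}\,e^{-(y-x_0)^2/2\kappa\rho},\qquad\Theta(\rho,y)^{-a}\sim(\rho/\pi)^{1/\kappa}\,e^{(y-\pi)^2/2\kappa\rho}. \]
In the product the terms in $y^2$ cancel, and the linear term in the exponent is $(x_0-\pi)y/\kappa\rho=-b\pi y/\rho$. The boundary Poisson kernel of the strip of height $\rho$ between $0$ and $y+i\rho$ is
\[ H_\rho(y)=\Big(\frac\pi{2\rho}\Big)^2\cosh^{-2}\Big(\frac{\pi y}{2\rho}\Big)\sim\Big(\frac\pi\rho\Big)^2e^{-\pi y/\rho}. \]
Therefore
\begin{equation}\label{match}
C(\rho)\,\Gamma_+(\rho,y)\sim C_*(\rho)\,H_\rho(y)^b
\end{equation}
for a positive function $C_*$ of $\rho$ alone.

Put $e_t=\exp\{\pi(g_t-\Re g_t(w))/\rho\}$. This maps the lift of $D_t$ onto $\Half$, sending $w$ to $-1$ and the tip to $\xi_t=e^{-\pi X_t/\rho}$, which tends to $0$. With $h_t=\Phi_t\circ e_t^{-1}$,
\begin{equation}\label{ratio}
\frac{H_\rho(X_t)\,g_t'(w)}{\phi_t'(U_t)}=\frac{|e_t'(w)|}{(1+\xi_t)^2\,h_t'(\xi_t)}.
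\end{equation}
Let $e_r$ map $D_r$ onto $\Half$, sending $p^+,w,p^-$ to $0,-1,\infty$, and let $h_r=\Phi_r\circ e_r^{-1}$. We regard $D_r$ as lifted next to the arc $(p,p+2\pi)$. For $t\le r$, the function $\pi^{-1}\arg e_t$ is the harmonic measure of the top in $D_t$, and it converges as $t\uparrow r$ to its value at $t=r$. Hence $e_t\to e_r$ locally uniformly in $D_r$. By reflection, the convergence is uniform near $w$ and on the right-hand lift of $\ell$ bounding $R$.

The images under $e_t$ of this lift and of $v$ thus stay outside a fixed disk of radius $S>0$ about $0$. The image of the left-hand lift lies in the disk of radius $s_t=\xi_te^{-\pi d_t/\rho}$. So Lemma \ref{distort} applies to $h_t$ on $\{s_t<|\xi|<S\}$, and for $\xi_t<u<S/4$,
\[ |\log h_t'(\xi_t)-\log h_t'(iu)|\le c\,\big(u/S+e^{-\pi d_t/\rho}\big). \]
The chordal Loewner flow is continuous, so $h_t'(iu)\to h_r'(iu)$. Letting $t\uparrow r$ and then $u\downarrow0$, and using \eqref{long}, we get $h_t'(\xi_t)\to h_r'(0)$. So \eqref{ratio} converges to
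\[ \frac{|e_r'(w)|}{h_r'(0)}=\frac{H_{D_r}(p^+,w)}{H_{R\sm\gamma[0,r]}(p^+,v)}. \]
Also $m_t\uparrow m_r<\infty$. With \eqref{match}, this shows that on $G$, under both $\Prob_R$ and $\Prob_D^+$,
\begin{equation}\label{limit}
\Lambda_t^+/C_*(r-t)\longrightarrow\Lambda_r\in(0,\infty).
\end{equation}

Apply this first in the setting of the proof of Proposition \ref{lands}. There $\Prob_R$ and $\Prob_D^+$ are equivalent on the event $E$, which has positive probability and is contained in $G$. So $\Lambda_t^+$ has a positive finite limit on $E$, and \eqref{limit} shows that $C_*(\rho)$ has a positive finite limit as $\rho\to0$. We choose the free constant in $C$ to make this limit equal to $1$. Then, for every $r,x,\ell$ and $v$, \eqref{limit} says that $\Lambda_t^+\to\Lambda_r$ on $G$ under both measures. Hence $\Prob_D^+$ has density $\Lambda_r$ with respect to $\Prob_R$ on $G$.
\end{proof}

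\end{document}
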